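# Quantum MDS codes with distance quadratic in the local dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known infinite families of quantum MDS codes of local dimension $q$ have distance at most $q+1$. We construct quantum MDS codes of distance $(q^2-1)/(p+1)+2$ for every power $q$ of a prime $p$. When $p=2$ they have parameters $[[q^2+1,(q^2-1)/3,(q^2+5)/3]]_q$, and this distance is within a factor of $3$ of the upper bound for all quantum MDS codes. We also reach distance $(1-o(1))n/(p+1)$ at every length $n\le q^2+1$. Consequently, at every fixed rate between $1/3$ and $1$, the least local dimension of a quantum MDS code of length $n$ is $\Theta(\sqrt n)$. The stabiliser groups are Reed–Solomon codes over $\mathbb F_{q^2}$ with non-Hermitian commutation forms, and we show that the constant $1/(p+1)$ is optimal for such codes. A separate construction gives absolutely maximally entangled states of $2q+1$ parties for every prime power $q$.

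## 1. Introduction

Throughout, $q=p^m$ with $p$ prime, $F=\mathbb F_{q^2}$, $\gamma$ is a generator of $F^*$, and $\operatorname{Tr}:F\to\mathbb F_p$ is the absolute trace. A *quantum MDS code* is a code with parameters $[[n,n-2k,k+1]]_q$. These are the codes that meet the quantum Singleton bound [16].

### Previous results

Huber and Grassl [12] proved that every quantum MDS code of distance $d\ge3$, stabiliser or not, satisfies
$$n\le q^2+d-2. \tag{1}$$
Since $n\ge 2d-2$, this gives $d\le q^2$. The known constructions fall far short of this bound.

* All admissible distances occur for $3\le n\le q$ (Grassl, Beth and Rötteler [7]).
* Hermitian self-orthogonal generalised Reed–Solomon codes give length $q^2+1$ and every $d\le q+1$ with $d\neq q$ (Grassl and Rötteler [8], Ball [2]). Many other lengths have been obtained in this way; see [3, 11] and their references.
* Ball [2] proved that this method never gives $d>q+1$. Ball and Vilar [3] characterised the lengths it gives and found the shortest one.
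* Using other codes, Hontarenko and Życzkowski [10] constructed $[[2q,0,q+1]]_q$ codes for all odd $q$.

To my knowledge, only finitely many quantum MDS codes with $d>q+1$ were known. Examples are $[[10,0,6]]_3$, $[[10,0,6]]_4$, $[[18,0,10]]_5$ and $[[18,0,10]]_7$ [2, 8]. See [4] for recent computer searches.

### New results

Ball and Vilar ask when a Reed–Solomon code becomes a stabiliser group after its coordinates are rescaled. A stabiliser group only has to be additive, so we may instead apply any additive bijection to each coordinate. This leads to the following notion.

**Definition.** An additive code $C\subseteq F^n$ is *symplectic* if there are non-degenerate alternating $\mathbb F_p$-bilinear forms $B_1,\dots,B_n:F\times F\to\mathbb F_p$ such that
$$\sum_{i=1}^n B_i(u_i,v_i)=0\qquad\text{for all }u,v\in C.$$

This property is unchanged by rescaling coordinates. A symplectic $[n,k]$ MDS code over $F$ gives an $[[n,n-2k,k+1]]_q$ stabiliser code (Lemma 5).

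Let $V_s$ be the space of homogeneous polynomials of degree $s$ in $F[X,Y]$. Represent the projective line by
$$\mathbb P=\{(a,1):a\in F\}\cup\{(1,0)\},$$
and identify $a\in F$ with $(a,1)$. For $S\subseteq\mathbb P$ and $1\le k\le|S|$, the Reed–Solomon code is
$$\mathrm{RS}_k(S)=\{(f(P))_{P\in S}: f\in V_{k-1}\}.$$
Put $\kappa=(q^2-1)/(p+1)$, which is an integer.

**Theorem 1.** *The code $\mathrm{RS}_k(\mathbb P)$ is symplectic if and only if $k\le\kappa+1$ and $(p,k)\ne(2,\kappa)$. For all such $k$ there is a $[[q^2+1,\,q^2+1-2k,\,k+1]]_q$ code. In particular, for $q=2^m$ there is a quantum MDS code with parameters*
$$\Big[\Big[\,q^2+1,\ \frac{q^2-1}{3},\ \frac{q^2+5}{3}\,\Big]\Big]_q .$$

The distance $\kappa+2$ exceeds $q+1$ whenever $q$ is not prime.

| $q$ | Largest previous distance at length $q^2+1$ | Theorem 1 |
|---|---|---|
| 4 | 5 | $[[17,5,7]]_4$ |
| 8 | 9 | $[[65,21,23]]_8$ |
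| 9 | 10 | $[[82,40,22]]_9$ |
| 16 | 17 | $[[257,85,87]]_{16}$ |
| 256 | 257 | $[[65537,21845,21847]]_{256}$ |

Asymptotically, the same threshold holds for every set of evaluation points.

**Theorem 2.** *Let $S\subseteq\mathbb P$ be any set of $n$ points, and let $1\le k\le n$.*

*(a) If*
$$(p+1)(k-1)\le\Big(1-\frac1{\log_2 q}\Big)n-4,$$
*then $\mathrm{RS}_k(S)$ is symplectic, so an $[[n,n-2k,k+1]]_q$ code exists.*

*(b) If $k\ge q$ and $\mathrm{RS}_k(S)$ is symplectic, then $(p+1)(k-1)\le n-2$.*

*(c) If $S$ is an additive subgroup of $F$ and $(p+1)(k-1)\le n-2$, then $\mathrm{RS}_k(S)$ is symplectic.*

These theorems determine two orders of magnitude for quantum MDS codes in general.

**Corollary 3.**

*(a) For $q=2^m$, the largest distance of a quantum MDS code of local dimension $q$ lies between $(q^2+5)/3$ and $q^2$.*

*(b) Fix $R>1/3$. For all sufficiently large $q=2^m$, an $[[n,n-2k,k+1]]_q$ code exists for every $n\le q^2+1$ and every $k\ge1$ with $n-2k\ge Rn$.*

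*(c) Fix $R>1/3$. If $n$ is sufficiently large, $k\ge2$ and $n-2k\ge Rn$, then the least local dimension of an $[[n,n-2k,k+1]]$ code lies between $\sqrt{2n/3}$ and $2\sqrt n$.*

Families with $d\le q+1$ need local dimension linear in $n$ at any fixed rate below $1$. Part (c) therefore asymptotically halves the number of qubits per site, to the optimal $\frac12\log_2n+O(1)$.

Our last result concerns rate zero and includes prime $q$. An *absolutely maximally entangled* state $\mathrm{AME}(n,q)$ is a pure state of $n$ parties of dimension $q$ whose reductions to $\lfloor n/2\rfloor$ parties are all maximally mixed. The best general result was existence for $n\le2q$ when $q$ is odd [10].

**Theorem 4.** *For every prime power $q$ and every $n$ with $2\le n\le2q+1$ and $n\ne2q$, there is a stabiliser $\mathrm{AME}(n,q)$ state.*

For odd $q$, the new case is $n=2q+1$. For even $q$, the theorem roughly doubles the Reed–Solomon range $n\le q+1$. The condition $n\neq 2q$ cannot simply be dropped, since $\mathrm{AME}(4,2)$ does not exist [9].

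### The method

Hermitian orthogonality of Reed–Solomon codes involves the products $f^qg$, of degree $(q+1)(k-1)$. This is the source of the bound $k\le q$. We use instead the forms
$$B_\lambda(x,y)=\operatorname{Tr}\big(\lambda(x^py-xy^p)\big),\qquad\lambda\in F. \tag{2}$$
They involve only the products $f^pg$, of degree $(p+1)(k-1)$.

For $p=2$ these are the polar forms of the Gold functions $\operatorname{Tr}(\lambda x^3)$, which are well known to be bent when $\lambda$ is not a cube; see [14]. Codes satisfying $\sum u_i^{p^j}v_i=0$ have been studied as *Galois self-orthogonal* codes, with applications to entanglement-assisted codes [5, 6, 18]. The new step is to use (2) as the commutation form of a single $q$-dimensional system. There is no conflict with Ball's bound: in standard Pauli coordinates our stabiliser groups are additive and need not be $F$-linear.

## 2. From Frobenius orthogonality to quantum codes

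**Lemma 5.** *Let $W_1,\dots,W_n$ be $\mathbb F_p$-spaces of size $q^2$ with non-degenerate alternating forms $B_1,\dots,B_n$. Let $C\subseteq\bigoplus W_i$ be a subspace with $C\subseteq C^\perp$, where $\perp$ refers to $\sum B_i$. Suppose every non-zero word of $C^\perp$ has at least $d$ non-zero coordinates. Then there is a stabiliser code in $(\mathbb C^q)^{\otimes n}$ of dimension $q^n/|C|$ and distance at least $d$, and it is pure to $d$.*

*In particular, a symplectic $[n,k]$ MDS code over $F$ gives an $[[n,n-2k,k+1]]_q$ code.*

*Proof.* Any two non-degenerate alternating spaces of the same dimension over $\mathbb F_p$ are isometric. We may therefore identify each $W_i$ with $\mathbb F_q^2$, equipped with the standard form
$$((a,b),(a',b'))\mapsto\operatorname{Tr}_{\mathbb F_q/\mathbb F_p}(ba'-b'a).$$
These identifications preserve Hamming weights. The first assertion is now the standard construction of stabiliser codes from additive codes ([1], [13, Theorem 13]).

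Let $C$ be a symplectic $[n,k]$ MDS code, and suppose $v\in C^\perp$ is supported on at most $k$ coordinates. Words of $C$ take arbitrary values on those coordinates, so non-degeneracy of the $B_i$ forces $v=0$. We obtain a code of dimension $q^{n-2k}$ and distance at least $k+1$. The quantum Singleton bound gives equality. ∎

Call $\lambda\in F$ *good* if it is not of the form $z^{p+1}$ with $z\in F$. Thus $0$ is not good. Since $p+1$ divides $q^2-1$, the generator $\gamma$ is good.

**Lemma 6.** *The form $B_\lambda$ is alternating. It is non-degenerate if and only if $\lambda$ is good.*

*Proof.* The form is $\mathbb F_p$-bilinear, and $B_\lambda(x,x)=0$. Since $\operatorname{Tr}(z)=\operatorname{Tr}(z^p)$,
$$B_\lambda(x,y)=\operatorname{Tr}\big((\lambda^px^{p^2}-\lambda x)\,y^p\big).$$
So a non-zero $x$ lies in the radical exactly when $\lambda^px^{p^2}=\lambda x$. After multiplication by $x^p$ this reads $(\lambda x^{p+1})^p=\lambda x^{p+1}$, that is, $\lambda x^{p+1}\in\mathbb F_p$.

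Every element of $\mathbb F_p$ is a $(p+1)$-th power in $\mathbb F_{p^2}\subseteq F$, because the norm is surjective. Hence such an $x$ exists if and only if $\lambda$ is a $(p+1)$-th power in $F$. ∎

**Proposition 7.** *Let $C\subseteq F^n$ be additive. If there are good $\lambda_1,\dots,\lambda_n$ such that*
$$\sum_i\lambda_iu_i^pv_i=0\qquad\text{for all }u,v\in C,$$
*then $C$ is symplectic.*

*Proof.* Subtract the same identity with $u$ and $v$ exchanged, and take the trace. This gives $\sum_iB_{\lambda_i}(u_i,v_i)=0$. Now apply Lemma 6. ∎

## 3. Existence in Theorem 1

The sum $\sum_{a\in F}a^i$ equals $0$ for $0\le i<q^2-1$ and equals $-1$ for $i=q^2-1$. For $G\in V_{q^2-1}$, the value $G(1,0)$ is the coefficient of $X^{q^2-1}$. Therefore
$$\sum_{P\in\mathbb P}G(P)=0\qquad\text{for all }G\in V_{q^2-1}. \tag{3}$$

Write $k=\kappa+1-s$ with $s\ge0$. Suppose that $H\in V_{(p+1)s}$ takes only good values on $\mathbb P$. For $f,g\in V_{k-1}$, the product $Hf^pg$ has degree $(p+1)\kappa=q^2-1$. By (3) and Proposition 7 with $\lambda_P=H(P)$, the code $\mathrm{RS}_k(\mathbb P)$ is symplectic. It remains to choose $H$.

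* If $s=0$, take $H=\gamma$.
* If $s\ge2$, take $H=\gamma G^{p+1}$ with $G\in V_s$ irreducible. Then $G$ has no zero on $\mathbb P$, so all values of $H$ are good.
* If $s=1$ and $p$ is odd, take $H=\gamma G^{(p+1)/2}$ with $G\in V_2$ irreducible. The integer $(p+1)/2\ge2$ divides $q^2-1$, so no value of $H$ is a $\frac{p+1}2$-th power. In particular all values are good.

The only case not covered is $s=1$ and $p=2$, which is the stated exception. ∎

## 4. Existence at every length

For a finite subset $T$ of a field and $a\in T$, put
$$w_a=\prod_{a'\in T\setminus\{a\}}(a-a')^{-1}.$$
Write $[X^j]G$ for the coefficient of $X^j$ in $G$. Lagrange interpolation gives
$$\sum_{a\in T}w_aG(a)=[X^{|T|-1}]G\qquad\text{whenever }\deg G\le|T|-1. \tag{4}$$

**Proof of Theorem 2(c).** If $T=S$ is an additive subgroup, then $w_a$ does not depend on $a$. For $f,g\in F[X]$ of degree less than $k$ we have $\deg(f^pg)\le n-2$. So (4) gives $\sum_{a\in S}\gamma f(a)^pg(a)=0$, and Proposition 7 applies. ∎

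For general $S$ we correct the weights $w_a$ by a polynomial of small degree. We use the following standard consequence of Weil's Riemann hypothesis for curves [17, Chapters 4 and 9].

For monic $h\in F[X]$, let $\Lambda(h)=\deg\pi$ if $h$ is a positive power of a monic irreducible $\pi$, and let $\Lambda(h)=0$ otherwise. Let $\Pi\in F[X]$ have degree $n$, and let $\psi$ be a non-trivial character of $(F[X]/\Pi)^*$, extended by zero. Then, summing over monic $h$ of degree $e\geq 1$,
$$\sum_h\Lambda(h)=q^{2e},\qquad\Big|\sum_h\Lambda(h)\psi(h)\Big|\le(n-1)q^{e}. \tag{5}$$

**Lemma 8.** *Let $S\subseteq F$ have $n\ge1$ elements, and let $w_a\in F^*$ for $a\in S$. If $q^e\ge n2^n$, then there is a monic $h\in F[X]$ of degree $e$ such that $w_ah(a)$ is good for every $a\in S$.*

*Proof.* Let $\chi$ be a character of $F^*$ of order $p+1$, and put
$$\phi(z)=1-\frac1p\sum_{j=1}^p\chi^j(z).$$
Then $\phi(z)=1+1/p$ if $z$ is good, and $\phi(z)=0$ for every other $z\in F^*$. Let $\Pi=\prod_{a\in S}(X-a)$. It suffices to show that
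$$\Sigma=\sum_h\Lambda(h)\prod_{a\in S}\phi(w_ah(a))$$
is positive, where $h$ runs over the monic polynomials of degree $e$ coprime to $\Pi$.

Expanding the product writes it as a linear combination of the characters
$$\psi_{\mathbf j}(h)=\prod_{a\in S}\chi^{j_a}(h(a)),\qquad\mathbf j\in\{0,\dots,p\}^S.$$
The coefficient of $\psi_{\mathbf 0}$ is $1$, and the absolute values of all the coefficients sum to $2^n$. By the Chinese remainder theorem, $\psi_{\mathbf j}$ is non-trivial modulo $\Pi$ for $\mathbf j\ne\mathbf 0$.

The only prime powers of degree $e$ that are not coprime to $\Pi$ are the $n$ polynomials $(X-a)^e$. So $\psi_{\mathbf 0}$ contributes $q^{2e}-n$. By (5) and $q^e\ge n2^n$,
$$\Sigma\ge q^{2e}-n-(2^n-1)(n-1)q^e\ge(2^n+n-1)q^e-n>0. \qquad ∎$$

**Proof of Theorem 2(a).** If $n=q^2+1$, the hypothesis gives $(p+1)(k-1)<q^2-4$. Hence $k\le\kappa$, and $k<\kappa$ if $p=2$. Section 3 applies.

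Now let $n\le q^2$. An invertible linear change of the variables $X,Y$ moves $S$ away from $(1,0)$ and only rescales the coordinates of the code. So we may assume $S\subseteq F$.

Put $e=\lceil n/\log_2q\rceil+2$. Then $q^e\ge2^nq^2\ge n2^n$. The hypothesis says that the integer $n-4-(p+1)(k-1)$ is at least $n/\log_2q$. Therefore
$$e+(p+1)(k-1)\le n-2.$$
Take the weights $w_a$ from (4) with $T=S$, and take $h$ from Lemma 8. For $f,g$ of degree less than $k$ we have $\deg(hf^pg)\le n-2$, so
$$\sum_{a\in S}w_ah(a)f(a)^pg(a)=0.$$
Proposition 7 completes the proof. ∎

## 5. The converse statements

We now allow arbitrary forms. The map
$$(c_j)_{j\in\mathbb Z/2m}\ \longmapsto\ \Big((x,y)\mapsto\operatorname{Tr}\sum_jc_jx^{p^j}y\Big) \tag{6}$$
is a bijection from $F^{2m}$ to the set of $\mathbb F_p$-bilinear forms on $F$. It is injective because the trace form is non-degenerate and the automorphisms of $F$ are linearly independent. It is then surjective because both sets have $p^{4m^2}$ elements.

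**Lemma 9.** *Let $C\subseteq F^n$ be $F$-linear and self-orthogonal for $\sum B_i$, where each $B_i$ is alternating. Let $c_{i,j}$ be the coefficients of $B_i$ in (6). Then:*

1. *$c_{i,0}=0$ and $c_{i,-j}^{\,p^j}=-c_{i,j}$ for all $i,j$.*
2. *$\sum_ic_{i,j}u_i^{p^j}v_i=0$ for every $j$ and all $u,v\in C$.*

*In particular, $B_i$ is determined by $c_{i,1},\dots,c_{i,m}$.*

*Proof.* Comparing coefficients in $B_i(y,x)=-B_i(x,y)$ gives $c_{i,-j}^{\,p^j}=-c_{i,j}$. In $B_i(x,x)$, the terms with indices $j$ and $-j$ therefore cancel for $0<j<m$. The term with $j=m$ vanishes, because $z=c_{i,m}x^{q+1}$ satisfies $z+z^q=0$. Thus $\operatorname{Tr}(c_{i,0}x^2)=0$ for all $x$. The squares span $F$ additively, so $c_{i,0}=0$.

For the second claim, apply orthogonality to the codewords $xu$ and $yv$, where $x,y\in F$. This gives
$$\operatorname{Tr}\sum_j\Big(\sum_ic_{i,j}u_i^{p^j}v_i\Big)x^{p^j}y=0\qquad\text{for all }x,y\in F.$$
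By the injectivity of (6), each inner sum is zero. ∎

Suppose now that $\mathrm{RS}_k(S)$ is symplectic and that $k\ge q$. Let $1\le j\le m$. Since $p^j\le k$, the integers $p^jr+r'$ with $0\le r,r'\le k-1$ take every value from $0$ to $(p^j+1)(k-1)$. So the products $f^{p^j}g$ with $f,g\in V_{k-1}$ span $V_{(p^j+1)(k-1)}$. Lemma 9 gives
$$\sum_{P\in S}c_{P,j}\,G(P)=0\qquad\text{for all }G\in V_{(p^j+1)(k-1)}. \tag{7}$$
Evaluation $V_s\to F^S$ is surjective when $s\ge n-1$. Hence
$$(p^j+1)(k-1)\ge n-1\quad\Longrightarrow\quad c_{P,j}=0\text{ for all }P\in S. \tag{8}$$

**Proof of Theorem 2(b).** If $(p+1)(k-1)\ge n-1$, then (8) applies to every $j$ with $1\le j\le m$. All the forms $B_P$ are then zero, which contradicts non-degeneracy. ∎

**Necessity in Theorem 1.** We have $\kappa\ge q-1$. So Theorem 2(b) with $n=q^2+1$ excludes $k>\kappa+1$. It remains to exclude $p=2$, $k=\kappa$.

If $q=2$, the code is the repetition code of length $5$. There is only one non-degenerate alternating form $B$ on $\mathbb F_2^2$, and $5B\ne0$. So the code is not symplectic.

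Let $q\ge4$, and suppose the code is symplectic. Here $k=(q^2-1)/3\ge q$. For $2\le j\le m$,
$$(2^j+1)(k-1)\ge\tfrac53(q^2-4)\ge q^2=n-1.$$
By (8) and Lemma 9, the form at $P$ is $B_{\lambda_P}$ with $\lambda_P=c_{P,1}$. By Lemma 6, no $\lambda_P$ is a cube, and in particular none is zero.

By (7), the vector $(\lambda_P)$ is orthogonal to the evaluations of $V_{q^2-4}$ under the ordinary dot product. By (3) and a dimension count, that orthogonal complement consists of the evaluations of $V_3$. So $\lambda_P=H(P)$ for some $H\in V_3$.

The cubic $H$ has no zero on $\mathbb P$. It is therefore irreducible, and it has distinct roots over the algebraic closure. Thus $Z^3=H(X,Y)$ is a smooth plane cubic. By the Hasse–Weil bound it has at least $q^2+1-2q>0$ points over $F$. At such a point $(X,Y)\ne(0,0)$, so some $H(P)$ is a cube. This is a contradiction. ∎

## 6. Consequences

**Proof of Corollary 3.** Part (a) follows from Theorem 1 and (1).

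For (b), lengths $n\le q$ are covered by [7]. Let $n>q$ and put $\eta=(3R-1)/2>0$. The rate condition says that $3k\le(1-\eta)n$. If $q$ is large enough that $\eta\ge2/\log_2q$, then $\eta n\ge n/\log_2q+1$. Hence
$$3(k-1)\le n-\frac n{\log_2q}-4,$$
and Theorem 2(a) applies.

For (c), apply (b) to the least power of two $q$ with $q^2\ge n$. This $q$ is less than $2\sqrt n$. Conversely, (1) holds for every local dimension $q$, prime power or not, and it gives $q^2\ge n-k+1>2n/3$. ∎

The theorems also supply the quantum codes sought in the two problems that close the paper of Ball and Vilar [3].

*Length $q^2+1$ and distance $q$.* For $q=2^m\ge4$ we have $q-1<\kappa$. So Theorem 1 gives a $[[q^2+1,q^2-2q+3,q]]_q$ code. This includes $[[17,11,4]]_4$, which cannot be obtained from a Hermitian self-orthogonal linear code [2]. We do not decide whether Hermitian examples exist in the cases left open in [3].

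*Distance four.* Grassl and Rötteler [8, Conjecture 15] conjectured that $[[n,n-6,4]]_q$ codes exist for all $6\le n\le q^2+2$ when $q=2^m\ne4$. The cases $q=2$, $q=8$ and $n=q^2+2$ are in [8]. For $q\ge16$, lengths $n\le q$ are covered by [7], and lengths $14\le n\le q^2+1$ are covered by Theorem 2(a). So the conjecture holds.

## 7. Absolutely maximally entangled states

We prove Theorem 4. By Lemma 5, it suffices to construct a self-orthogonal code of length $n$ and size $q^n$ whose non-zero words have weight greater than $n/2$. Such a code equals its dual, and its stabiliser state is $\mathrm{AME}(n,q)$.

In both cases below, we bound the number of zero coordinates by counting roots of a norm polynomial, as is done in [10]. The codes of even length are linearised Reed–Solomon codes [15]. The codes of odd length come from a quaternion algebra over $\mathbb F_q(X)$, which we write out in coordinates.

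### Even length: $n=2s$ with $1\le s\le q-1$

Write $\bar z=z^q$, and apply the bar to polynomials coefficientwise. Choose $T\subseteq\mathbb F_q^*$ of size $s$. For each $a\in T$ choose $\beta_a\in F\setminus\mathbb F_q$ with $\beta_a\bar\beta_a=a$. This is possible because $q+1\ge3$ elements have norm $a$, and at most two of them lie in $\mathbb F_q$.

Consider the pairs $f=(f_0,f_1)\in F[X]^2$ with $2\deg f_0\le s-1$ and $2\deg f_1\le s-2$. They form an $F$-space of dimension $s$. Encode $f$ by the $2s$ coordinates
$$u_a=f_0(a)+\beta_af_1(a),\qquad u_a'=f_0(a)+\bar\beta_af_1(a)\qquad(a\in T).$$

For $f\ne0$, the polynomial $f_0\bar f_0-Xf_1\bar f_1$ has degree at most $s-1$. It is non-zero because its two terms have degrees of different parity. It vanishes at $a$ if $u_a=0$ or $u_a'=0$. If both are zero, then $f_0(a)=f_1(a)=0$ and the root is at least double. So at most $s-1$ coordinates vanish. The code therefore has size $q^{2s}$ and minimum weight at least $s+1$.

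If $g=(g_0,g_1)$ has coordinates $v_a,v_a'$, then
$$u_a\bar v_a-u_a'\bar v_a'=(\beta_a-\bar\beta_a)\,(f_1\bar g_0-f_0\bar g_1)(a).$$
The polynomial on the right has degree at most $s-2$. With $\mu_a=w_a/(\beta_a-\bar\beta_a)$, identity (4) gives
$$\sum_{a\in T}\mu_a(u_a\bar v_a-u_a'\bar v_a')=0.$$
Since $\bar\mu_a=-\mu_a\ne0$, the forms $\pm\operatorname{Tr}(\mu_ax\bar y)$ are alternating and non-degenerate. This proves the even case.

### Odd length: $n=2s+1$ with $1\le s\le q$

**Step 1: parameters.** We need $b,c\in\mathbb F_q[X]$ of degree at most $1$, with $X$-coefficients $b_1,c_1$, such that neither of the polynomials
$$U^2+b_1U+c_1,\qquad\Delta(X)=b^2+(1-4X)c$$
has a root in $\mathbb F_q$.

For even $q$, choose $\nu$ with $U^2+U+\nu$ irreducible, and take $b=X$ and $c=\nu X+\nu^3$. Then $\Delta(\nu U)=\nu^2(U^2+U+\nu)$.

For odd $q$, put $Z=1-4X$, and take $b=1$ and $c=\gamma+\gamma^q+\gamma^{q+1}Z$. Then $-c_1=4\gamma^{q+1}$ is a non-square in $\mathbb F_q$, and $\Delta=(1+\gamma Z)(1+\gamma^qZ)$.

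**Step 2: two forms.** For $f,g\in\mathbb F_q[X]^4$ define
$$N(f)=(f_0^2-bf_0f_3+Xcf_3^2)+(Xf_1^2+bf_1f_2+cf_2^2)+(f_0f_1+cf_2f_3),$$
$$\Omega(f,g)=f_0g_3-f_3g_0+f_2g_1-f_1g_2.$$
With the convention $\deg0=-\infty$, put
$$\delta_0=\max(2\deg f_0,\,2\deg f_3+2),\qquad\delta_1=1+2\max(\deg f_1,\deg f_2),$$
and $\delta(f)=\max(\delta_0,\delta_1)$.

Since $U^2+b_1U+c_1$ has no root, the first two brackets of $N(f)$ have degrees exactly $\delta_0$ and $\delta_1$. When both are finite they have different parity. The third bracket has degree at most $(\delta_0+\delta_1-1)/2$. Hence
$$f\ne0\quad\Longrightarrow\quad N(f)\ne0\ \text{ and }\ \deg N(f)=\delta(f). \tag{9}$$

**Step 3: two coordinates at each $a\in\mathbb F_q$.** In this step $b,c,\Delta$ denote their values at $a$. The projective conic
$$u^2+uv+av^2-bvz+cz^2=0$$
has half-discriminant $-\Delta\ne0$, so it is smooth. It has $q+1\ge3$ rational points, so it has one of the form $(u,v,1)$. Put
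$$I=\begin{pmatrix}0&-a\\1&1\end{pmatrix},\qquad J=\begin{pmatrix}u&u+av-b\\v&-u\end{pmatrix}.$$
Then
$$\operatorname{tr}I=1,\quad\det I=a,\quad\operatorname{tr}J=0,\quad\det J=c,\quad\operatorname{tr}(IJ)=-b.$$
Write $\mathbf 1$ for the identity matrix. The $4\times4$ determinant formed from the entries of $\mathbf 1,I,J,IJ$ equals $\pm\Delta$, so these matrices form a basis of $M_2(\mathbb F_q)$.

Let $\epsilon(M)$ be the coefficient of $IJ$ in $M$ in this basis. Write $\epsilon(M)=\operatorname{tr}(EM)$, where $E\ne0$. Then $\operatorname{tr}E=0$. Also $E$ is not scalar, because $\operatorname{tr}(EI)=0$ and $\operatorname{tr}I=1$. So $E$ is conjugate to its companion matrix, which has zero diagonal. After conjugating $I$, $J$ and $E$ simultaneously, we may assume that $E$ has zero diagonal.

Define
$$M_a(f)=f_0(a)\mathbf 1+f_1(a)I+f_2(a)J+f_3(a)IJ.$$
Let $M^*=(\operatorname{tr}M)\mathbf 1-M$ be the adjugate. The polar form of $\det$ is $\operatorname{tr}(M^*M')$, so the traces and determinants above give
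$$\det M_a(f)=N(f)(a). \tag{10}$$

The form $\epsilon(M^*M')$ is alternating, because $M^*M$ is scalar. We also have
$$I^*J=J-IJ,\qquad I^*IJ=aJ,\qquad J^*IJ=bJ+cI^*.$$
Evaluating on the basis therefore gives $\epsilon(M_a(f)^*M_a(g))=\Omega(f,g)(a)$.

Let $f_a',f_a''\in\mathbb F_q^2$ be the two columns of $M_a(f)$. The $(2,1)$ and $(1,2)$ entries of $M_a(f)^*M_a(g)$ are $\det(f_a',g_a')$ and $-\det(f_a'',g_a'')$. Hence
$$\Omega(f,g)(a)=E_{12}\det(f_a',g_a')-E_{21}\det(f_a'',g_a''). \tag{11}$$
Both coefficients are non-zero, because $\Omega$ is non-degenerate on $\mathbb F_q^4$.

**Step 4: the code.** The space $L=\{f:\delta(f)\le s\}$ has dimension $2s+1$ over $\mathbb F_q$. For $f\in L$ put
$$f_\infty=\begin{cases}\big([X^{s/2}]f_0,\ [X^{s/2-1}]f_3\big)&\text{if }s\text{ is even},\\ \big([X^{(s-1)/2}]f_2,\ [X^{(s-1)/2}]f_1\big)&\text{if }s\text{ is odd}.\end{cases}$$
Choose $T\subseteq\mathbb F_q$ of size $s$. Encode $f$ by the $2s+1$ coordinates $f_\infty$ and $f_a',f_a''$ for $a\in T$, each of which lies in $\mathbb F_q^2$.

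For $f,g\in L$, the polynomial $\Omega(f,g)$ has degree at most $s-1$, and its coefficient of $X^{s-1}$ is $\det(f_\infty,g_\infty)$. By (4),
$$\sum_{a\in T}w_a\Omega(f,g)(a)-\det(f_\infty,g_\infty)=0.$$
Substitute (11) and take the trace to $\mathbb F_p$. This shows that the code is self-orthogonal for a sum of non-degenerate alternating forms, one on each coordinate.

Finally, let $f\ne0$.

* If $f_a'=0$ or $f_a''=0$, then $N(f)(a)=0$ by (10).
* If both vanish, then $X-a$ divides every $f_i$, so $(X-a)^2$ divides $N(f)$.
* If $f_\infty=0$, then $\delta(f)\le s-1$.

By (9), at most $s$ coordinates vanish. The code therefore has size $q^{2s+1}$ and minimum weight at least $s+1$. This proves Theorem 4. ∎

## 8. What remains open

Two questions are not answered here. The first is whether quantum MDS codes with $d>q+1$ exist for infinitely many primes $q$. The second is whether $n/q$ can be unbounded at a fixed rate below $1/3$, in particular for AME states. Theorem 2(b) shows that in both cases the stabiliser group cannot be a Reed–Solomon code over $\mathbb F_{q^2}$, whatever forms are placed on its coordinates.

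## References

1. A. Ashikhmin and E. Knill, Nonbinary quantum stabilizer codes, *IEEE Trans. Inform. Theory* 47 (2001).
2. S. Ball, Some constructions of quantum MDS codes, *Des. Codes Cryptogr.* 89 (2021); arXiv:1907.04391.
3. S. Ball and R. Vilar, Determining when a truncated generalised Reed–Solomon code is Hermitian self-orthogonal, *IEEE Trans. Inform. Theory* 68 (2022).
4. S. Bevins and Y. Bidav, Symmetry-guided constructions of absolutely maximally entangled states in five open cases, arXiv:2608.05781.
5. M. Cao, Galois hulls of MDS codes and their quantum error correction, arXiv:2002.12892.
6. Y. Fan and L. Zhang, Galois self-dual constacyclic codes, *Des. Codes Cryptogr.* 84 (2017).
7. M. Grassl, T. Beth and M. Rötteler, On optimal quantum codes, *Int. J. Quantum Inf.* 2 (2004).
8. M. Grassl and M. Rötteler, Quantum MDS codes over small fields, *Proc. IEEE ISIT* (2015); arXiv:1502.05267.
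9. A. Higuchi and A. Sudbery, How entangled can two couples get?, *Phys. Lett. A* 273 (2000).
10. M. Hontarenko and K. Życzkowski, Absolutely maximally entangled states for odd prime power local dimension, arXiv:2609.11796.
11. N. Hu and H. Ji, Quantum MDS codes from complements of unions of finite-field subsets, arXiv:2609.09943.
12. F. Huber and M. Grassl, Quantum codes of maximal distance and highly entangled subspaces, *Quantum* 4 (2020), 284.
13. A. Ketkar, A. Klappenecker, S. Kumar and P. K. Sarvepalli, Nonbinary stabilizer codes over finite fields, *IEEE Trans. Inform. Theory* 52 (2006).
14. G. Leander, Monomial bent functions, *IEEE Trans. Inform. Theory* 52 (2006).
15. U. Martínez-Peñas, Skew and linearized Reed–Solomon codes and maximum sum rank distance codes over any division ring, *J. Algebra* 504 (2018).
16. E. M. Rains, Nonbinary quantum codes, *IEEE Trans. Inform. Theory* 45 (1999).
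17. M. Rosen, *Number Theory in Function Fields*, Graduate Texts in Mathematics 210, Springer, 2002.
18. R. Wan and S. Zhu, Galois self-orthogonal MDS codes with large dimensions, arXiv:2412.05011.
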